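\documentclass[conference,onecolumn]{IEEEtran}
\usepackage[letterpaper,margin=0.75in]{geometry}
\usepackage{cite,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\hth}{\widehat{\theta}}
\newcommand{\bhth}{\widehat{\boldsymbol{\theta}}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ta}{\mathsf{a}}
\newcommand{\tb}{\mathsf{b}}
\newcommand{\td}{\mathsf{d}}
\newcommand{\tH}{\mathsf{h}}
\newcommand{\tp}{\mathsf{p}}
\newcommand{\tq}{\mathsf{q}}

\title{Dominant Strategies in Two-Stage Repeated Stochastic Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
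Satchidanandan and Dahleh gave an efficient mechanism for two-stage repeated stochastic games in which truth-telling is optimal as long as no other player risks bankruptcy. We remove this condition. Under their long-run average criterion, we make truth-telling a dominant strategy with a constant daily payment and no penalties. We then show that the result cannot be extended to players of finite patience. In a fixed two-player game, every dominant strategy mechanism loses a constant amount of welfare per day, whatever the horizon or the discount factor. For an effective horizon $H$, the smallest gain from lying that is compatible with a fixed small welfare loss is $e^{-\Theta(H)}$ in this game, and it is at most $e^{-\Omega(H)}$ in every finite game.
\end{abstract}

\section{Introduction}

An electricity market commits resources a day ahead, when its participants know their costs only in distribution, and it adjusts the dispatch once those costs are realized. Both the distributions and the realizations are private. The same participants return every day, so each can condition its bids on what it has seen of the others. Satchidanandan and Dahleh \cite{SD} model this situation as a two-stage repeated stochastic game.

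The main theorem of \cite{SD} provides an efficient and individually rational mechanism in which truth-telling is a Dominant Strategy Non-Bankrupting Equilibrium (DNBE). The mechanism tests the daily bids against the announced distributions and punishes failures with fines that grow superlinearly in time. Truth-telling is then a best response provided that the other players avoid strategies that could give them utility $-\infty$. The theorem says nothing about best responses to a participant that keeps failing the tests. We ask whether this proviso can be dropped, and find that the answer depends on how the players evaluate the future.

Under the long-run average criterion of \cite{SD}, it can. Theorem~\ref{thm:main} retains all three guarantees of their theorem, with DNBE replaced by dominant strategy equilibrium and with no fines. The planner substitutes its own random draws for bids that fail a test. A truthful player is overridden on a vanishing fraction of the days, whatever the others do. Some intervention in the outcomes is necessary: Theorem~\ref{thm:payments} shows that payments alone do not suffice.

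A long-run average ignores all gains that are sublinear in time. The result that one would most like is therefore exact dominance for a finite horizon or under discounting, with a welfare loss that vanishes as the players become patient. Theorem~\ref{thm:lower} shows that this is false, even with randomization and unlimited subsidies. Near-efficiency can force a gain from lying of at least $e^{-C_0H}$, where $H$ is the effective horizon. Theorem~\ref{thm:upper} shows that an exponentially small gain is achievable in every finite game. The two bounds agree up to the constant in the exponent, which we do not determine.

Section~\ref{sec:problem} sets up the problem, and Section~\ref{sec:mechanism} gives the dominant strategy mechanism. Sections~\ref{sec:limits} and~\ref{sec:upper} contain the impossibility results and the matching mechanism. Section~\ref{sec:application} treats the continuous type spaces that arise in demand response. Section~\ref{sec:related} discusses earlier work, and Section~\ref{sec:conclusion} closes with open questions.

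\noindent\textbf{Notation:} Profiles are set in boldface, bids carry hats, and a profile of distributions is identified with its product. We use two standard facts about a martingale $M$ with $M(0)=0$ and $|M(l)-M(l-1)|\le a_l$ for constants $a_l$. The Azuma--Hoeffding inequality states that $\mathbb{P}(\max_{l\le L}|M(l)|>r)\le2\exp(-r^2/(2\sum_{l\le L}a_l^2))$. The strong law states that if the $a_l$ are bounded, then $\max_{l\le L}|M(l)|=o(L)$ almost surely.

\section{Problem Formulation}\label{sec:problem}

We use the model of \cite{SD}. Player $i\in\{1,\dots,n\}$ has a finite type space $\Delta_i$ and a private \emph{supertype} $\theta_i$, which belongs to a known set $\Theta_i$ of distributions on $\Delta_i$. On day $l=1,2,\dots$ it privately observes a type $\delta_i(l)\sim\theta_i$. Types are independent across players and days. Each day has a first-stage outcome $o_1\in\mathcal{O}_1$ and a second-stage outcome $o_2\in\mathcal{O}_2$. The valuations $v_i(\delta_i,o_1,o_2)$ and the planner's cost $c(o_1,o_2)$ are bounded. Put
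\[
V(\bd,o_1,o_2)=\sum_iv_i(d_i,o_1,o_2)-c(o_1,o_2),\qquad
w(o_1,\bd)=\max_{o_2}V(\bd,o_1,o_2),\qquad
W^*(\bth)=\max_{o_1}\E_{\bd\sim\bth}\,w(o_1,\bd).
\]
We assume that the maxima are attained. Let $g_1^*(\bth)$ attain the last one, and let $g_2^*(\bth,\bd)$ maximize $V(\bd,g_1^*(\bth),\cdot)$. The optimal welfare without player $i$ is denoted by $W^*(\bth_{-i})$.\footnote{In \cite{SD} the players share their type and supertype spaces. Our counterexample takes that form on passing to unions and extending the valuations arbitrarily.}

\subsection{Mechanisms and strategies}

Each player first bids a supertype $\hth_i$ as a function of $\theta_i$. On day $l$ the planner announces $o_1(l)$, the players observe their types and simultaneously bid $\widehat\delta_i(l)$, and the planner chooses $o_2(l)$ and collects payments $p_{i,l}$. A \emph{mechanism} specifies these choices as possibly randomized functions of the bids received so far. All the mechanisms that we construct keep $o_1(l)$ constant, as in \cite{SD}.

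A type bid may be any randomized function of the player's information. Our positive results allow this information to include the whole history $\mathcal{F}_{l-1}$ of the preceding days. Our negative results use only strategies that depend on the player's own private information and on one first-stage outcome.

\subsection{Truthful strategies}

Following \cite{SD}, we call a strategy \emph{truthful} if it bids the true supertype, and bids the true type outside a set of days of density zero. This set may depend on $\theta_i$ and $o_1$. The strategy is \emph{exactly truthful} if the set is empty.

\subsection{Long-run utilities and dominant strategies}

The long-run utility of player $i$ under the strategy profile $\boldsymbol S$ is
\[
u_i(\boldsymbol S)=\liminf_{L\to\infty}\frac1L\sum_{l=1}^L\big[v_i(\delta_i(l),o_1(l),o_2(l))-p_{i,l}\big].
\]

\begin{definition}
A profile $\boldsymbol S$ is a \emph{Dominant Strategy Equilibrium (DSE)} if $u_i(S_i,\boldsymbol S'_{-i})\ge u_i(S_i',\boldsymbol S'_{-i})$ almost surely, for all $i$, $\bth$, $S_i'$ and $\boldsymbol S'_{-i}$.
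\end{definition}

A DNBE requires this inequality only when each strategy in $\boldsymbol S'_{-i}$ guarantees its user a utility greater than $-\infty$.

\subsection{Players of finite patience}

We also consider the expected utility
\[
U_i(\boldsymbol S)=\E\sum_l\omega_l\big[v_i(\delta_i(l),o_1(l),o_2(l))-p_{i,l}\big],\qquad \omega_l=\beta^{l-1}/H,
\]
under two criteria. Under the \emph{finite-horizon} criterion, $\beta=1$ and the game lasts $H$ days. Under the \emph{discounted} criterion, $\beta=1-1/H$ and the game never ends. In both cases $H\ge1$ and $\sum_l\omega_l=1$. The only restriction on payments is that $\E\sum_l\omega_l|p_{i,l}|$ be finite under every strategy profile.

\begin{definition}
Let $T_i$ be the exactly truthful strategy. The \emph{incentive gap} of a mechanism is the supremum of $U_i(S_i,\boldsymbol S_{-i})-U_i(T_i,\boldsymbol S_{-i})$ over $i$, $\bth$ and $\boldsymbol S$. Its \emph{welfare loss} is the supremum over $\bth$ of $W^*(\bth)-\E\sum_l\omega_lV(\boldsymbol\delta(l),o_1(l),o_2(l))$ when all players are exactly truthful.
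\end{definition}

Thus truth-telling is dominant precisely when the incentive gap is zero.

\section{An Efficient Dominant Strategy Mechanism}\label{sec:mechanism}

The mechanism converts the bids of day $l$ into a profile $\bz(l)$ of \emph{effective bids}. It ensures that the empirical distribution of these profiles converges to $\bhth$ under all strategies. The players to be overridden are selected before the day's bids arrive, so that no player's current bid influences the effective bid of another.

\subsection{Effective bids}

A bid outside the support of $\hth_j$ is read as a fixed element of that support. For each $j$, choose an orthonormal basis $\chi_{j,0}=1,\chi_{j,1},\dots$ of $L^2(\hth_j)$. The products $\chi_\alpha(\bd)=\prod_j\chi_{j,\alpha_j}(d_j)$ form an orthonormal basis of $L^2(\bhth)$. Let $\mathcal A$ be the finite set of nonzero indices $\alpha$, and let $J(\alpha)=\{j:\alpha_j\ne0\}$. If $\mathcal A$ is empty, there is only one possible effective profile. Otherwise put
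\[
B=\max_{\alpha,\bd}|\chi_\alpha(\bd)|,\qquad \kappa=\frac1{B|\mathcal A|},\qquad D_\alpha(l)=\sum_{m=1}^l\chi_\alpha(\bz(m)).
\]
An index $\alpha\in\mathcal A$ is \emph{flagged} on day $l$ if $|D_\alpha(l-1)|>Bl^{2/3}$. Let $\mathcal P(l)$ be the union of the sets $J(\alpha)$ over the flagged indices. For $j\notin\mathcal P(l)$, set $z_j(l)=\widehat\delta_j(l)$. The planner draws the remaining coordinates jointly, independently of the current types and bids, from the distribution with density
\begin{equation}\label{eq:density}
1-\kappa\sum_{\alpha\text{ flagged}}\sgn(D_\alpha(l-1))\,\chi_\alpha
\end{equation}
with respect to $\prod_{j\in\mathcal P(l)}\hth_j$. This function depends only on the coordinates in $\mathcal P(l)$, is nonnegative, and has mean one.

\subsection{Outcomes and payments}

The outcomes are $o_1=g_1^*(\bhth)$ and $o_2(l)=g_2^*(\bhth,\bz(l))$. Define
\[
G_i(\bd)=\sum_{j\ne i}v_j\big(d_j,o_1,g_2^*(\bhth,\bd)\big)-c\big(o_1,g_2^*(\bhth,\bd)\big).
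\]
Every day, player $i$ pays
\begin{equation}\label{eq:payment}
p_i=W^*(\bhth_{-i})-\E_{\bd\sim\bhth}\,G_i(\bd).
\end{equation}
This is the first-stage Vickrey--Clarke--Groves payment of \cite{SD}. There is no second-stage payment.

\begin{theorem}\label{thm:main}
The mechanism has the following properties.
\begin{enumerate}
\item Every truthful strategy profile is a dominant strategy equilibrium.
\item Against arbitrary strategies, a truthful player $i$ almost surely obtains the utility $W^*(\theta_i,\bhth_{-i})-W^*(\bhth_{-i})$. This is nonnegative if $W^*(\bth)\ge W^*(\bth_{-i})$ for all $\bth$.
\item If all players are truthful, the average welfare converges almost surely to $W^*(\bth)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $\bth$ and any strategy profile. Write $\mu_\alpha(l)=\E[\chi_\alpha(\bz(l))\mid\mathcal F_{l-1}]$. By (\ref{eq:density}) and orthonormality, every $\alpha\in\mathcal A$ with $J(\alpha)\subseteq\mathcal P(l)$ satisfies
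\begin{equation}\label{eq:drift}
\mu_\alpha(l)=-\kappa\sgn(D_\alpha(l-1))\,\one\{\alpha\text{ is flagged on day }l\}.
\end{equation}

\begin{lemma}\label{lem:freq}
The empirical distribution of $\bz(1),\dots,\bz(L)$ converges almost surely to $\bhth$.
\end{lemma}
\begin{proof}
Since the $\chi_\alpha$ form a basis, it is enough to show that $D_\alpha(L)=o(L)$ for $\alpha\in\mathcal A$. Let $M(L)=D_\alpha(L)-\sum_{l\le L}\mu_\alpha(l)$. Let $m\le L$ be the last day on which $\alpha$ is not flagged; day $1$ is such a day. Then $|D_\alpha(m)|\le BL^{2/3}+B$. The sign of $D_\alpha$ cannot change on a flagged day, and by (\ref{eq:drift}) the drift on such a day has the opposite sign. Hence
\[
|D_\alpha(L)|\le BL^{2/3}+B+|M(L)-M(m)|,
\]
which is $o(L)$ by the strong law.
\end{proof}

\begin{lemma}\label{lem:honest}
If player $i$ is truthful, then almost surely $z_i(l)=\delta_i(l)$ outside a set of days of density zero.
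\end{lemma}
\begin{proof}
Let $N_\alpha(L)$ count the days up to $L$ on which $\alpha$ is flagged. It suffices to show that $N_\alpha(L)=o(L)$ whenever $i\in J(\alpha)$. We use induction on $|J(\alpha)|$.

Consider a day outside the exceptional set of player $i$ on which neither $\alpha$ nor any $\alpha'$ with $i\in J(\alpha')\subsetneq J(\alpha)$ is flagged. We claim that $\mu_\alpha(l)=0$. If $i\notin\mathcal P(l)$, then $z_i(l)=\delta_i(l)$ has conditional law $\hth_i$ and is conditionally independent of $\bz_{-i}(l)$, which gives the claim. If $i\in\mathcal P(l)$, let $\alpha'$ agree with $\alpha$ on $\mathcal P(l)$ and vanish elsewhere. Then $\alpha'$ is nonzero and not flagged, so $\mu_{\alpha'}(l)=0$ by (\ref{eq:drift}). The other factors of $\chi_\alpha(\bz(l))$ are conditionally independent of the planner's draw, and the claim follows again. By induction, only $o(L)$ of the days up to $L$ on which $\alpha$ is not flagged have $\mu_\alpha(l)\ne0$.

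Fix an integer $R\ge1$ and let $\ell(x)=\sqrt{R^2+x^2}$. We have $|\ell'|\le1$ and $\ell''\le1/R$, and $\ell'(x)\sgn(x)\ge1/2$ for $|x|\ge R$. Taylor's theorem, the strong law and (\ref{eq:drift}) give
\[
0\le\ell(D_\alpha(L))-\ell(0)\le\sum_{l\le L}\ell'(D_\alpha(l-1))\mu_\alpha(l)+\frac{LB^2}{2R}+o(L)
\le-\frac\kappa2N_\alpha(L)+\frac{LB^2}{2R}+o(L).
\]
Thus $\limsup_LN_\alpha(L)/L\le B^2/(\kappa R)$. Let $R\to\infty$.
\end{proof}

By the definition of $w$,
\begin{equation}\label{eq:daily}
v_i(\delta_i(l),o_1,o_2(l))\le w(o_1,\delta_i(l),\bz_{-i}(l))-G_i(\bz(l)),
\end{equation}
with equality when $z_i(l)=\delta_i(l)$. Put $F_i(\bd_{-i})=\E_{\delta\sim\theta_i}w(o_1,\delta,\bd_{-i})$. Given $\mathcal F_{l-1}$, the true type $\delta_i(l)$ is independent of $\bz_{-i}(l)$. So the variables $w(o_1,\delta_i(l),\bz_{-i}(l))-F_i(\bz_{-i}(l))$ are bounded martingale differences. Average (\ref{eq:daily}), apply the strong law and Lemma~\ref{lem:freq}, and subtract (\ref{eq:payment}). Almost surely,
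\begin{equation}\label{eq:cap}
u_i\le\E_{\bd\sim\theta_i\times\bhth_{-i}}w(o_1,\bd)-W^*(\bhth_{-i})\le W^*(\theta_i,\bhth_{-i})-W^*(\bhth_{-i}).
\end{equation}
The last expression does not depend on the strategy of player $i$. If that strategy is truthful, the first inequality is an equality by Lemma~\ref{lem:honest}, and the second by the choice of $o_1$. This proves the first two statements. If all players are truthful, then $\bz(l)=\boldsymbol\delta(l)$ on a set of days of density one, and the third statement follows from the strong law.
\end{proof}

\section{Limits of Dominant Strategy Implementation}\label{sec:limits}

\subsection{A two-player game}

Both impossibility results concern the following game $\mathcal G$. Let $\mathcal O_1=\{0,1\}$ and $\mathcal O_2=\{0,P,Q\}$. Functions and lotteries on $\mathcal O_2$ are written as vectors in this order. Set $\rho=10^{-2}$, $N=\rho^{-2}$ and $\sigma=10^{-5}$.

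Player 1 is indifferent to $o_1$. It has four types and two supertypes:
\[
\begin{array}{c|cccc}
s&\ta&\tb&\td&\tH\\\hline
v_s&(0,N,N)&(0,-5,-5)&(0,0,0)&(0,2N,-N)\\
\theta^A(s)&2\rho&1-3\rho-\rho^3&\rho&\rho^3\\
\theta^B(s)&\rho&0&1-\rho-\rho^2&\rho^2
\end{array}
\]
Player 2 has types $\tp,\tq,\tp',\tq'$. Its supertypes are the uniform distributions $\phi$ on $\{\tp,\tq\}$ and $\phi'$ on $\{\tp',\tq'\}$. Let
\[
v_\tp=(0,1,0),\qquad v_\tq=(0,3,4),\qquad f_\tp=(0,0,3/\rho),\qquad f_\tq=(0,5/\rho^2,3).
\]
Type $t\in\{\tp,\tq\}$ has valuation $v_t(o_2)$, and type $t'$ has valuation $v_t(o_2)+\sigma Y$, where
\[
Y=f_t(o_2)+o_1/5.
\]
The planner's cost is $\sigma o_1/10$.

The efficient first-stage outcome is $0$ for unprimed types and $1$ for primed types. The efficient second-stage outcome is $0$ when $s=\tb$ and $P$ when $s=\tH$. When $s\in\{\ta,\td\}$, it is $P$ against $\tp$ and $Q$ against $\tq$. These second-stage optima hold with margin at least $1$, and $0\le\sigma f_t\le1/2$, so priming does not change them. Denote the corresponding unit vector by $x^*(s,t)$. Under efficient outcomes,
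\begin{equation}\label{eq:Y}
\E_{\theta^A\times\phi'}Y=\tfrac12(5\rho+9\rho)+\tfrac15=0.27,\qquad
\E_{\theta^B\times\phi}Y=\tfrac12\big(5+3(1-\rho^2)\big)>3.
\end{equation}

\subsection{Payments alone do not suffice}

\begin{theorem}\label{thm:payments}
Suppose that in $\mathcal G$ the planner applies $g_1^*$ and $g_2^*$ to the bids as submitted. Consider any payment rule under which exactly truthful play yields almost surely finite long-run utilities. Then exactly truthful play is not a DSE.
\end{theorem}

\begin{proof}
Let player 1 bid $\theta^A$ and then bid independent draws, from $\theta^A$ if $o_1=1$ and from $\theta^B$ if $o_1=0$. Let $u$ and $u'$ be the utilities of an exactly truthful player 2 with supertypes $\phi$ and $\phi'$. The variable $u'$ has the same law as under exactly truthful play by both, so it is finite. Each supertype of player 2 can imitate the other by adding or removing primes. By (\ref{eq:Y}), a DSE would make $u$ stochastically dominate $u'-0.27\sigma$, and $u'$ stochastically dominate $u+3\sigma$. Then $u'$ would stochastically dominate $u'+2.73\sigma$, which is impossible.
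\end{proof}

\subsection{Finite patience forces a constant welfare loss}

\begin{theorem}\label{thm:lower}
There are constants $\eta_0,C_0>0$ such that, for every $H$ and under either criterion, every mechanism for $\mathcal G$ has welfare loss at least $\eta_0$ or incentive gap at least $e^{-C_0H}$. In particular, every mechanism in which truth-telling is dominant has welfare loss at least $\eta_0$.
\end{theorem}

The proof examines the histories in which player 1 announces $\theta^A$ but bids according to $\theta^B$. A truthful player produces these histories with exponentially small but positive probability, so the daily incentive constraints apply to them. We show that these constraints conflict with the constraints on the two supertype bids.

\begin{proof}
Suppose not. Then for each integer $k\ge2$ there are a criterion, a value of $H$, and a mechanism with loss at most $k^{-2}$ and gap $\varepsilon\le e^{-k^2H}$. Asymptotic notation refers to $k\to\infty$.

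Let $\pi_l$ be the probability of an inefficient outcome on day $l$ under exactly truthful play, summed over the four supertype profiles. At each supertype profile, $W^*$ is the expectation of $\max_{o_1,o_2}V$, and the maximizer is unique. Hence $\sum_l\omega_l\pi_l=O(k^{-2})$. In the shortest initial segment of days of weight at least $1/k$, choose a day $m$ with $\pi_m=O(1/k)$. Let $I$ consist of the days $l$ of the game with $m\le l\le kH$. The days outside $I$ have weight at most $1/k+e^{1-k}$. Since $\rho^{-3}<e^{14}$, we obtain
\begin{equation}\label{eq:errors}
\sum_{l\in I}\omega_l=1-o(1),\qquad \sum_{l\in I}\varepsilon\rho^{-3l}\le kHe^{(14k-k^2)H}=o(1).
\end{equation}

Define the \emph{forged run} as follows. The supertype bids are $(\theta^A,\phi)$, and all type bids are independent. Those of player 2 have law $\phi$. Those of player 1 have law $\theta^B$ on $I$ and $\theta^A$ elsewhere. For these supertype bids, let $x_l(\by,s,t)$ be the law of $o_2(l)$ when the earlier type bids are $\by$ and the current ones are $(s,t)$. Here and below, $t\in\{\tp,\tq\}$. After passing to a subsequence, the limits
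\[
x(s,t)=\lim_{k\to\infty}\sum_{l\in I}\omega_l\,\E_{\by}\,x_l(\by,s,t)
\]
exist, where $\by$ is drawn from the forged run. They are probability vectors by (\ref{eq:errors}). Put
\[
Z=3x_Q(\ta,\tp)+5x_P(\tH,\tq)+2x_Q(\td,\tq).
\]

\emph{Step 1: The daily bids.}
Let $R_l(\by,s,t)$ be the expected total utility of player 1 when the supertype bids are $(\theta^A,\phi)$, the type bids through day $l$ are $(\by,s,t)$, later bids are independent with law $\theta^A\times\phi$, and player 1's types equal its bids.

Let player 2 bid $\phi$, follow its part of $(\by,s,t)$, and draw its later bids from $\phi$. Player 1, with supertype $\theta^A$, can deviate as follows: if its past types match $\by$ and its type on day $l$ is $\tilde s$, it bids $s$ on that day. This event has probability at least $\rho^{3l}$, and the deviation gains at most $\varepsilon$. Therefore
\begin{equation}\label{eq:dayIC}
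R_l(\by,s,t)-R_l(\by,\tilde s,t)\le\omega_l(v_s-v_{\tilde s})\cdot x_l(\by,s,t)+\varepsilon\rho^{-3l}.
\end{equation}
Add the same inequality with $s$ and $\tilde s$ exchanged, average over $\by$, sum over $I$, and take the limit. The argument also applies to player 2, whose type histories under $\phi$ have probability $2^{-l}\ge\rho^{3l}$. We get
\[
(v_s-v_{\tilde s})\cdot\big(x(s,t)-x(\tilde s,t)\big)\ge0,\qquad (v_\tq-v_\tp)\cdot\big(x(s,\tq)-x(s,\tp)\big)\ge0.
\]
Now $v_\tH-v_\ta=N(0,1,-2)$, $v_\tq-v_\tp=2(0,1,2)$ and $v_\tH-v_\td=N(0,2,-1)$. These three differences give, respectively,
\begin{align*}
x_P(\ta,\tp)&\le x_P(\tH,\tp)+2x_Q(\ta,\tp),\\
x_P(\tH,\tp)&\le x_P(\tH,\tq)+2x_Q(\tH,\tq),\\
x_Q(\tH,\tq)&\le2x_P(\tH,\tq)+x_Q(\td,\tq).
\end{align*}
Combining them yields
\begin{equation}\label{eq:step1}
1-x_0(\ta,\tp)=x_P(\ta,\tp)+x_Q(\ta,\tp)\le Z.
\end{equation}

\emph{Step 2: The supertype bid of player 1.}
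Let player 2 be exactly truthful with supertype $\phi$, and let $\Phi^A,\Phi^B$ be the exactly truthful utilities of the two supertypes of player 1. Couple $s\sim\theta^A$ with $\tilde s\sim\theta^B$ so that $(s,\tilde s)$ equals
\[
(\ta,\td),\quad(\tb,\tH),\quad(\tb,\td)\qquad\text{with probabilities}\qquad\rho,\quad\rho^2-\rho^3,\quad1-3\rho-\rho^2,
\]
and $s=\tilde s$ otherwise. Take this pair, $t\sim\phi$ and $\by$ to be independent.

Let $\Psi$ be the utility of player 1 in the forged run when its types equal its bids. Change the law of its bids from $\theta^A$ to $\theta^B$ on the days of $I$, one day at a time in increasing order. The differences telescope, and (\ref{eq:dayIC}) gives
\[
\Phi^A-\Psi=\sum_{l\in I}\E\big[R_l(\by,s,t)-R_l(\by,\tilde s,t)\big]\le\E\big[(v_s-v_{\tilde s})\cdot x(s,t)\big]+o(1).
\]
Supertype $\theta^B$ can produce the forged run by bidding its true types on $I$ and fabricating the other bids. Its payments are then those counted in $\Psi$, and its valuations differ only outside $I$. Thus $\Phi^B\ge\Psi-o(1)$. Supertype $\theta^A$ can bid $\theta^B$ and transform its types by the coupling. Since $\sum_l\omega_l\pi_l=o(1)$, this gives
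\[
\Phi^A\ge\Phi^B+\E\big[(v_s-v_{\tilde s})\cdot x^*(\tilde s,t)\big]-o(1).
\]
The three inequalities together imply
\[
0\le\E\big[(v_s-v_{\tilde s})\cdot(x(s,t)-x^*(\tilde s,t))\big]\le-\tfrac12\rho N\,x_0(\ta,\tp)+3N\rho^2+5.
\]
The terms on the right come from the three unequal pairs: $x^*(\td,t)$ never selects $0$, and the entries of $v_\tb-v_\tH$ and $v_\tb-v_\td$ span intervals of lengths $3N$ and $5$. Hence $x_0(\ta,\tp)\le16\rho$, and (\ref{eq:step1}) gives $Z\ge0.84$.

\emph{Step 3: The supertype bid of player 2.}
Let player 1 have supertype $\theta^A$ and bid truthfully, except that if $o_1(m)=0$ it bids independent draws from $\theta^B$ throughout $I$. Against this strategy, let $U,U'$ be the exactly truthful utilities of $\phi,\phi'$. Let $\overline Y,\overline Y'$ be the corresponding values of $\E\sum_l\omega_lY(l)$. Imitation in both directions gives
\[
U\ge U'-\sigma\overline Y'-\varepsilon,\qquad U'\ge U+\sigma\overline Y-\varepsilon,
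\]
so $\overline Y\le\overline Y'+o(1)$.

Recall that $\pi_m=o(1)$. Under $\phi'$, play therefore agrees with exactly truthful play with probability $1-o(1)$, and $\overline Y'=0.27+o(1)$ by (\ref{eq:Y}). Under $\phi$, it agrees with the forged run with probability $1-o(1)$. As $Y$ is bounded and nonnegative,
\[
\overline Y\ge\frac12\Big[\frac{3\theta^B(\ta)}\rho x_Q(\ta,\tp)+\frac{5\theta^B(\tH)}{\rho^2}x_P(\tH,\tq)+3\theta^B(\td)x_Q(\td,\tq)\Big]-o(1)\ge\frac Z2-o(1).
\]
Thus $Z\le0.54$, contradicting Step 2.
\end{proof}

\section{A Mechanism with an Exponentially Small Incentive Gap}\label{sec:upper}

We now show that the exponential order in Theorem~\ref{thm:lower} is attained. The mechanism insures each player against fluctuations in the bids of the others. The cost of this insurance depends on the player's true supertype, so it is settled through the player's later type bids. A small random perturbation of the outcome makes lying in those bids unprofitable.

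\begin{theorem}\label{thm:upper}
For every game with finite outcome sets there are constants $C_1,c_1>0$ with the following property. For every $\eta\in(0,1]$, every $H$ and either criterion, some mechanism has incentive gap at most $\varepsilon=C_1He^{-c_1\eta^2H}$ and welfare loss at most $C_1\eta+\varepsilon$.
\end{theorem}

\begin{proof}
Constants in $O(\cdot)$ depend only on the game. Let $a>0$ be a sufficiently small constant, also depending only on the game, and set $r=a^2\eta$ and $\zeta=e^{-r^2H/2}$. If $rH<1$, then $\zeta>1/2$ and a mechanism that ignores the bids suffices. Assume that $rH\ge1$, so that in particular $\beta\ge1/2$.

Under discounting, all days are \emph{regular}. For a finite horizon, put $K=\lceil a\eta H\rceil$; the first $T=H-2nK\ge H/2$ days are regular.

\emph{Step 1: Regular days.}
Define
\[
\widetilde w(o_1,\bd)=(1-\eta)w(o_1,\bd)+\eta\log\sum_{o_2}e^{V(\bd,o_1,o_2)}.
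\]
The planner chooses $o_1$ to maximize $\E_{\bd\sim\bhth}\widetilde w(o_1,\bd)$, and we omit $o_1$ from the notation. Given effective bids $\bz$, it draws $o_2$ from a lottery $x(\bz)$. With probability $1-\eta$ this lottery selects a maximizer of $V(\bz,\cdot)$. Otherwise it selects $o_2$ with probability proportional to $e^{V(\bz,o_2)}$.

To define the effective bids, let
\[
\xi_{j,\bd}(m)=\one\{z_k(m)=d_k\text{ for all }k<j\}\big(\one\{z_j(m)=d_j\}-\hth_j(d_j)\big),\qquad
X_{j,\bd}(l)=\frac1H\sum_{m\le l}\beta^{l-m}\xi_{j,\bd}(m).
\]
Initially $z_j(l)=\widehat\delta_j(l)$. After the first day on which $|X_{j,\bd}(l)|>r$ for some $\bd$, player $j$ is \emph{replaced}: its effective bids on all later regular days are independent draws from $\hth_j$.

The squared weights in $X_{j,\bd}(l)$ sum to at most $1/H$. If $j$ is exactly truthful, the $\xi_{j,\bd}(m)$ are martingale differences, whatever the others do. By Azuma--Hoeffding, it is replaced before day $l$ with probability $O(l\zeta)$. Since $\sum_l\omega_ll\le H$, the expected weight of the days on which it is replaced is $O(H\zeta)$.

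Under arbitrary strategies, the terms preceding replacement contribute at most $r+1/H\le2r$ to $|X_{j,\bd}(l)|$, and the later terms are martingale differences. So, for each $l$, all the $|X_{j,\bd}(l)|$ are at most $3r$ except with probability $O(\zeta)$.

Fix a player $i$, and define the following functions on $\Delta_i$:
\[
\overline w(s)=\E_{\bd_{-i}\sim\bhth_{-i}}\widetilde w(s,\bd_{-i}),\qquad
e_l(s)=\widetilde w(s,\bz_{-i}(l))-\overline w(s),\qquad
A_l=\frac1H\sum_{m\le l}\beta^{l-m}e_m.
\]
We always have $\|A_l\|_\infty=O(1)$. The identity $\one\{\bz(m)=\bd\}-\bhth(\bd)=\sum_j\xi_{j,\bd}(m)\prod_{k>j}\hth_k(d_k)$ shows that, for each regular day $l$ and all strategies,
\begin{equation}\label{eq:account}
\|A_l\|_\infty=O(r)\quad\text{except with probability }O(\zeta).
\end{equation}

Write $v_s=v_i(s,o_1,\cdot)$. Call types $s$ and $\delta$ \emph{equivalent} if $v_s-v_\delta$ is a constant vector. The functions $e_l$ and $A_l$ agree on equivalent types. The lottery $x(\bz)$ is a subgradient of $\widetilde w$, viewed as a function of the vector $V(\bz,\cdot)$. Moreover, the logarithm of a sum of exponentials is strictly convex in every nonconstant direction. As the game is finite, there is a $\gamma>0$ depending only on the game such that
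\begin{equation}\label{eq:strict}
\widetilde w(\bz)+(v_\delta-v_{z_i})\cdot x(\bz)\le\widetilde w(\delta,\bz_{-i})-\eta\gamma\,\one\{z_i\text{ is not equivalent to }\delta\}.
\end{equation}

On a regular day $l$ with effective bids $\bz$, player $i$ pays
\[
v_{z_i}\cdot x(\bz)-\widetilde w(\bz)+b_l(z_i).
\]
The function $b_l$, specified below, is determined by the past, is $O(1)$, and agrees on equivalent types. If $\|b_l\|_\infty\le\eta\gamma/2$, then by (\ref{eq:strict}) the player's utility on that day, averaged over the lottery, is at most
\begin{equation}\label{eq:regular}
(\overline w+e_l-b_l)(\delta_i(l)).
\end{equation}
It equals (\ref{eq:regular}) whenever $z_i(l)=\delta_i(l)$, and it always differs from (\ref{eq:regular}) by $O(1)$. Note that $\delta_i(l)$ is independent of the pair of functions $(e_l,b_l)$.

Let $\Omega_i=\E_{\delta\sim\theta_i}\overline w(\delta)$. We complete the mechanism so that, against all strategies of the others,
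\begin{equation}\label{eq:goal}
U_i\le\Omega_i+O(\zeta)\ \text{ always},\qquad U_i\ge\Omega_i-O(H\zeta)\ \text{ if $i$ is exactly truthful}.
\end{equation}

\emph{Step 2: Discounting.}
Set $b_l=(1+1/\beta)A_{l-1}$. Because $\sum_{l>m}\omega_l\beta^{l-1-m}=\omega_m\beta H/(1+\beta)$, we have $\sum_l\omega_lb_l=\sum_l\omega_le_l$ along every history. The expected weighted sum of (\ref{eq:regular}) is therefore exactly $\Omega_i$. For small $a$, (\ref{eq:account}) gives $\|b_l\|_\infty\le\eta\gamma/2$ except with probability $O(\zeta)$. Together with the bound on replacement, this proves (\ref{eq:goal}).

\emph{Step 3: A finite horizon.}
Here the accounts must be settled at the end without creating new fluctuations. Divide the last $2nK$ days into consecutive pairs and assign $K$ pairs to each player. Let $\nu$ be the uniform lottery on $\mathcal O_2$. For player $i$, put
\[
v_s^\circ=v_s-(v_s\cdot\nu)\one,\qquad y_s=v_s^\circ-\E_{\delta\sim\hth_i}v_\delta^\circ.
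\]
The entries of $y_s$ are bounded and sum to zero. So there is a $\lambda>0$, depending only on the game, for which $\nu\pm\lambda y_s$ are always lotteries. If player $i$ bids $s$ on the first day of one of its pairs, the planner uses $\nu+\lambda y_s$ on that day and $\nu-\lambda y_s$ on the next. It charges player $i$
\[
\frac\lambda2\|y_s\|_2^2+\frac HKA_T(s).
\]
All other bids during the pair are ignored, and nobody else pays.

A pair assigned to another player gives $i$ the expected utility $2\E_{\delta\sim\theta_i}v_\delta\cdot\nu$, because the relevant bid is independent of $i$'s types on both days. Now consider one of $i$'s own pairs, with first-day type $\delta$, and let $\overline y=\E_{\delta'\sim\theta_i}y_{\delta'}$. Averaged over the second-day type, its utility is
\[
v_\delta\cdot\nu+\E_{\delta'\sim\theta_i}v_{\delta'}\cdot\nu+\lambda\Big[(y_\delta-\overline y)\cdot y_s-\tfrac12\|y_s\|_2^2\Big]-\frac HKA_T(s).
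\]
With $q=y_s-y_\delta$, the bracket equals
\[
\tfrac12\|y_\delta\|_2^2-\overline y\cdot y_\delta-\overline y\cdot q-\tfrac12\|q\|_2^2
\le\tfrac12\|y_\delta\|_2^2+\overline y\cdot(\overline y-y_\delta)-\tfrac14\|q\|_2^2.
\]
The middle term on the right has mean zero. For inequivalent types, $\|q\|_2$ is bounded below by a positive constant of the game. Outside the exceptional event in (\ref{eq:account}), $(H/K)\|A_T\|_\infty=O(a)$. For small $a$, the term $\lambda\|q\|_2^2/4$ then outweighs any saving on the charge $(H/K)A_T$. Hence, conditionally on the history before the pair, its expected utility is at most
\begin{equation}\label{eq:pair}
\E_{\delta\sim\theta_i}\Big[2v_\delta\cdot\nu+\frac\lambda2\|y_\delta\|_2^2-\frac HKA_T(\delta)\Big].
\end{equation}
On the exceptional event, the excess over (\ref{eq:pair}) is $O(H/K)$ per pair, which contributes $O(\zeta)$ to $U_i$. An exactly truthful player has $\overline y=q=0$ and always obtains (\ref{eq:pair}).

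On every regular day, use the function
\[
b_l(s)=\frac KT\Big[2n\big(v_s\cdot\nu-\overline w(s)\big)+\frac\lambda2\|y_s\|_2^2\Big].
\]
It agrees on equivalent types and has size $O(a\eta)$, which is at most $\eta\gamma/2$ for small $a$. Add the expectations of (\ref{eq:regular}) over the regular days, of (\ref{eq:pair}) over $i$'s pairs, and of the utilities from the other pairs. Since $HA_T=\sum_{l\le T}e_l$, the sum is $(T+2nK)\Omega_i=H\Omega_i$. This proves (\ref{eq:goal}).

\emph{Step 4: Incentives and welfare.}
The quantity $\Omega_i=\E_{\bd\sim\theta_i\times\bhth_{-i}}\widetilde w(o_1,\bd)$ depends on the strategy of player $i$ only through $o_1$, and the bid $\hth_i=\theta_i$ maximizes it. By (\ref{eq:goal}), the gap is $O(H\zeta)$. Under exactly truthful play, the use of $\widetilde w$ in place of $w$, the perturbed lotteries and the final pairs each cost $O(\eta)$ in welfare. Replacement costs $O(H\zeta)$. The theorem follows with $c_1=a^4/2$.
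\end{proof}

By Theorems~\ref{thm:lower} and~\ref{thm:upper}, for any fixed tolerance in $(0,\eta_0)$ on the welfare loss, the infimum of the attainable incentive gaps in $\mathcal G$ is $e^{-\Theta(H)}$ as $H\to\infty$. One can also let $\eta$ vanish. For every fixed $k$, Theorem~\ref{thm:upper} gives gap $O(H^{-k})$ with loss $O(\sqrt{\log H/H})$.

\section{Application to Demand Response with Continuous Costs}\label{sec:application}

In the demand response market of \cite{SD}, provider $i$ incurs the cost $\delta_ix_i^2/2$ for curtailing $x_i$ units, and a reserve generator covers the remaining shortage. The parameters $\delta_i$ are beta distributed there, so tests based on the frequencies of individual types do not apply. For exactly truthful strategies, Theorem~\ref{thm:main} extends to such type spaces.

\begin{theorem}\label{thm:general}
Let the type spaces be separable metric spaces and the supertypes be Borel distributions. Suppose that the valuations and cost are bounded and measurable, that $g_2^*(\bth,\cdot)$ is measurable, and that $w(o_1,\cdot)$ is continuous. Then there is a mechanism with the payments (\ref{eq:payment}) for which the conclusions of Theorem~\ref{thm:main} hold with ``exactly truthful'' in place of ``truthful.''
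\end{theorem}

\begin{proof}
Only the effective bids change. On a separable metric space, weak convergence is determined by a countable family of bounded continuous functions. List such a family together with $G_1,\dots,G_n$ as $\varphi_1,\varphi_2,\dots$, scaled so that $|\varphi_k|\le1$. Integrating with respect to $\bhth$, define
\[
\varphi_{k,j}(\bd)=\E[\varphi_k\mid d_1,\dots,d_j]-\E[\varphi_k\mid d_1,\dots,d_{j-1}].
\]
Divide time into blocks, the $b$th of which has $b^3$ days. Each block starts with all bids accepted. Once the running sum of $\varphi_{k,j}(\bz(l))$ within block $b$ exceeds $b^2$ in absolute value for some $k\le b$, replace the bids of $j$ by independent draws from $\hth_j$ until the block ends.

The terms of this sum are bounded by $2$. They are martingale differences after replacement, and throughout the block if $j$ is exactly truthful. The partial sums of these differences exceed $b^2$ in absolute value with probability at most $2e^{-b/8}$. Since $\sum_bnbe^{-b/8}<\infty$, the Borel--Cantelli lemma gives two conclusions for all large $b$, almost surely. No exactly truthful player is replaced in block $b$. Also, for $k\le b$, the block sum of $\varphi_k-\E\varphi_k=\sum_j\varphi_{k,j}$ is at most $n(2b^2+2)$ in absolute value.

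Each block is a vanishing fraction of the elapsed time. Hence the averages of $G_i(\bz(l))$ and of all bounded continuous functions of $\bz(l)$ converge to their means under $\bhth$. The function $F_i$ is bounded, and it is continuous by dominated convergence. The proof of Theorem~\ref{thm:main} now applies from (\ref{eq:daily}) onward.
\end{proof}

For a fixed shortage, these hypotheses hold when the parameters and curtailments range over compact intervals and the reserve cost is continuous. If zero curtailment is allowed, then $W^*(\bth)\ge W^*(\bth_{-i})$, so participation is individually rational as well.

\section{Related Work}\label{sec:related}

The one-shot two-stage model is due to Ieong, So and Sundararajan \cite{ISS}. Singhal, Mitridati and Romao \cite{SMR} recently adapted it to electricity markets. They obtain sequential ex post incentive compatibility and note that dominant strategies are unattainable in their one-shot setting. The repeated model, the DNBE concept and the payment (\ref{eq:payment}) come from \cite{SD}, which is the closest work; \cite{SRD} applies that mechanism to demand response. The efficient dynamic mechanisms of \cite{BV,AS} make truth-telling optimal against truthful opponents. Cs\'oka's mechanisms \cite{Cs1,Cs2} guarantee a truthful player a utility level against arbitrary opponents, and in \cite{Cs2} the distributions are themselves reported. Dominance also requires an upper bound on the utility of every deviation, such as (\ref{eq:cap}) or (\ref{eq:goal}).

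Several of our tools have earlier sources. Linking decisions by constraining the frequencies of reports is due to Jackson and Sonnenschein \cite{JS}; Ball and Kattwinkel \cite{BK} give sharp finite-sample bounds for such quotas. Escobar and Toikka \cite{ET} test reports dynamically and simulate those of a failing player, in a setting with known type processes and no transfers. The replacement rules in Theorems~\ref{thm:upper} and~\ref{thm:general} follow their idea. Generating reports so as to restore a target frequency appears for a single agent in \cite{DS}, and the steering in (\ref{eq:density}) is in the spirit of Blackwell \cite{Bl}. The monotonicity inequalities in Section~\ref{sec:limits} are of the kind studied by Rochet \cite{Ro}. The exponential lottery with Groves payments is due to Huang and Kannan \cite{HK}, and mixing in a strictly truthful component is a device used by Nissim, Smorodinsky and Tennenholtz \cite{NST}. We know of no earlier version of the constant welfare loss in Theorem~\ref{thm:lower} or of the matching exponential bounds on the incentive gap.

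\section{Conclusion}\label{sec:conclusion}

With long-run average utilities, efficient outcomes of two-stage repeated stochastic games can be implemented in dominant strategies, without fines or any assumption about the other players. The planner must be able to depart from the efficient rule when bids are implausible. With a finite horizon or discounting, exact dominance can cost a constant amount of welfare however patient the players are. An exponentially small incentive gap removes this obstacle, and no smaller order does so in general. It remains open to find the best exponent as a function of the welfare loss, and to characterize the games in which exact dominance is compatible with a vanishing loss.

\end{document}
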